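\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Reductions of integrable equations. Arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify Lax pairs with a finite reduction group, for every simple Lie algebra, inner and outer automorphisms, poles of any order and spectral curves of any genus. We assume that the Riemann--Roch obstruction vanishes, as it always does on the Riemann sphere. The reduced system depends only on the outer monodromy and on truncated Kac coordinates at marked points of the quotient curve. We then show that, up to a B\"acklund transformation, only the coordinates at the poles matter. In particular, an inner reduction with generic poles and rational quotient is B\"acklund equivalent to a system with no reduction at all. Three examples, which include the dihedral systems of Lombardo and Mikhailov, close the paper.
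\end{abstract}

\section{Introduction}

A nonlinear equation in two independent variables becomes accessible to the inverse spectral transform once it is written as the commutativity condition of two linear operators with a spectral parameter. General operators, such as the rational ones of Zakharov and Mikhailov \cite{zm1}, give large systems. Smaller systems are obtained by requiring invariance under a finite group which acts both on the spectral parameter and on the Lie algebra. This is Mikhailov's \emph{reduction group} \cite{m}. Two questions arise. When do different groups give the same equations? How are the reduced equations related to the unreduced ones?

Lombardo and Mikhailov \cite{lm1} described the systems given by the dihedral group $\mathbb D_N$ and $sl(2,\C)$ operators with simple poles. They observed that the result depends neither on $N$ nor on the representation, and they asked for an extension to other groups and to curves of higher genus. Later work has concentrated on the underlying \emph{automorphic Lie algebras} \cite{lm2}. For $sl(2,\C)$ these were classified on the sphere in \cite{ls,bm} and on tori in \cite{klo}. Irreducible polyhedral actions on $sl(n,\C)$ were treated in \cite{kls}. Normal forms for all simple Lie algebras were found in \cite{kn}, for actions which factor through $SL(2,\C)$. An abstract isomorphism of algebras need not respect the orders of poles, so it does not identify the equations. For that one needs the graded isomorphisms of Bury and Mikhailov \cite{bm}, whose classification is for $sl(2,\C)$ on the sphere.

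In this paper we address both questions for all simple Lie algebras and all finite groups. Theorem~\ref{th1} is a necessary and sufficient condition for two unobstructed reductions to give equivalent Lax pairs. It implies that each Lie algebra has only finitely many families of such systems with bounded poles. Theorem~\ref{th2} constructs B\"acklund transformations between systems whose automorphic Lie algebras may be non-isomorphic and whose spectral curves may have different genera. It shows that the inner part of a reduction group can be removed everywhere except at the poles. To our knowledge both results are new in this generality.

Several tools are borrowed. Equivariant bundles are described by parahoric data in \cite{bs,dh}. The geometric reason for Theorem~\ref{th1} is that the corresponding moduli stacks are smooth and connected \cite{he,dh}, although we give a direct proof. Sheaves of Lie algebras with vanishing cohomology were used in \cite{ch2,ab} to construct $r$-matrices. The transformations of Theorem~\ref{th2} are Hecke modifications, which appear as B\"acklund transformations in \cite{loz}. Modified equations were built from solutions of a linear problem in \cite{ds2}.

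Section~\ref{s2} attaches local invariants to a reduction. Section~\ref{s3} contains the two theorems and the resulting normal forms. Examples are worked out in Section~\ref{s4}, and Section~\ref{s5} discusses what is left open.

\section{Lax pairs with a finite reduction group}\label{s2}

Functions of $x$ and $t$ are smooth and complex valued, and all statements about solutions are local.

\subsection{Reduced systems and the Riemann--Roch obstruction}

Let $\g$ be a simple complex Lie algebra with Killing form $(\ ,\ )$. Let $\Gamma$ be a finite group of automorphisms of a compact Riemann surface $X$, and let $\rho:\Gamma\to\Aut\g$ be a homomorphism. A meromorphic function $a:X\to\g$ is \emph{invariant} if $a(\gamma\lambda)=\rho(\gamma)a(\lambda)$ for all $\gamma\in\Gamma$. Fix two invariant effective divisors $D_L$ and $D_M$, which may overlap. We call these data a \emph{reduction}. Its Lax operators are $L=\partial_x-U$ and $M=\partial_t-V$, where $U$ and $V$ are invariant and have poles bounded by $D_L$ and $D_M$ respectively. The \emph{reduced system} is
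\begin{equation}\label{zc}
U_t-V_x+[U,V]=0 .
\end{equation}

Put $Y=X/\Gamma$, and let $F$ be the field of meromorphic functions on $Y$. The invariant functions form a Lie algebra $K_\rho$ over $F$. If $z$ is a local coordinate at $y\in Y$, we write $O_y=\C[[z]]$ and $F_y=\C((z))$. The completion $K_{\rho,y}=K_\rho\otimes F_y$ contains three $O_y$-lattices:
\begin{itemize}
\item $A_y$, the germs which are regular on $X$ above $y$;
\item $B_y\supset A_y$, the germs with poles bounded by $D_L$;
\item $C_y\supset A_y$, the germs with poles bounded by $D_M$.
\end{itemize}
They define vector bundles $A,B,C$ on $Y$, and $U\in H^0(B)$, $V\in H^0(C)$. The Lie algebra $H^0(A)=\g^\Gamma$ generates the \emph{gauge transformations} of (\ref{zc}).

The space $H^1(A)$ is the cokernel of $K_\rho\to\bigoplus_y K_{\rho,y}/A_y$. We call the reduction \emph{unobstructed} if $H^1(A)=0$, that is, if invariant functions can have arbitrary invariant principal parts. Averaging over $\Gamma$ gives $H^1(A)=(H^1(X,\mathcal O)\otimes\g)^\Gamma$. Hence \emph{every reduction on the Riemann sphere is unobstructed}.

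To see the meaning of this condition, let the divisors be disjoint. Then (\ref{zc}) takes values in $H^0(B+C)$, and the sequence $0\to A\to B\oplus C\to B+C\to0$ is exact. Therefore
\[
h^0(B+C)-\bigl(h^0(B)+h^0(C)-h^0(A)\bigr)=\dim\ker\bigl(H^1(A)\to H^1(B)\oplus H^1(C)\bigr).
\]
The left side is the number of equations minus the number of unknowns left after fixing the gauge. The right side equals $h^1(A)$ for large divisors. Thus the system is well determined for all disjoint divisors exactly when $H^1(A)=0$. For trivial $\Gamma$ this is the obstruction of \cite{zm2}.

Let $\Gamma_y$ be the stabiliser of a point above $y$, let $m=|\Gamma_y|$, and let $\zeta=z^{1/m}$. The lattice $A_y$ is generated by the spaces $\zeta^j\g_j$, $0\le j<m$, where the $\g_j$ are the eigenspaces of $\Gamma_y$. The Killing form pairs $\g_j$ with $\g_{m-j}$, so its determinant on $A_y$ vanishes to order $\codim\g^{\Gamma_y}$. This gives $2\deg A=-\sum_y\codim\g^{\Gamma_y}$, and by the Riemann--Roch theorem
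\begin{equation}\label{rr}
h^1(A)=\dim\g^\Gamma+(g_Y-1)\dim\g+\frac12\sum_y\codim\g^{\Gamma_y},
\end{equation}
where $g_Y$ is the genus of $Y$. For irreducible monodromy on a rational $Y$, the vanishing of (\ref{rr}) is the rigidity condition of \cite{katz}. It allows $X$ to have arbitrarily large genus.

\subsection{Loop algebras and local types}

Let $G$ be the simply connected group with Lie algebra $\g$, and fix a decomposition $\g=\mathfrak n^-\oplus\h\oplus\mathfrak n^+$. We realise $\Out\g$ by diagram automorphisms and put $\hat G=G\rtimes\Out\g$. The map $\hat G\to\Aut\g$ is onto, and its kernel is the finite centre of $G$.

Let $\mu$ be a diagram automorphism of order $k$. Denote by $\cL(\mu)$ the algebra of $\g$-valued formal Laurent series in $z^{1/k}$ with $b(e^{2\pi i}z)=\mu b(z)$. Denote by $\cG(\mu)$ the corresponding twisted loop group of $G$. The algebra is the completed sum of root spaces $z^l\g_{\alpha,l}$. Here $\g_{\alpha,l}$ has weight $\alpha$ under $\h^\mu$, with $\alpha=0$ allowed, and $\mu$ acts on it by $e^{2\pi il}$. We regard the root as the affine function $\beta(\theta)=\alpha(\theta)+l$ on $\h^\mu_{\mathbb R}$. The simple roots $\beta_0,\dots,\beta_\ell$ define the closed alcove $\Delta=\{\beta_i\ge0\}$.

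Let $\cL_{\theta,r}$ be the completed sum of the root spaces with $\beta(\theta)\ge-r$. A \emph{standard triple} is
\begin{equation}\label{triple}
(\cL_{\theta,0},\ \cL_{\theta,r},\ \cL_{\theta,r'}),\qquad\theta\in\Delta,\quad r,r'\ge0 .
\end{equation}
The first lattice is a subalgebra, and the other two are modules over it. We shall use four known facts.
\begin{enumerate}
\item[(i)] An element of finite order in $G\mu$ is $G$-conjugate to $e^{2\pi i\theta}\mu$ for some $\theta\in\Delta$ \cite[Ch.~8]{kac}, \cite{dh}.
\item[(ii)] One has $\cG(\mu)=IW_aI$. The Iwahori subgroup $I$ preserves every $\cL_{\theta,r}$ with $\theta\in\Delta$. An element $w$ of the affine Weyl group $W_a$ maps $\cL_{\theta,r}$ to $\cL_{w\theta,r}$, and each $W_a$-orbit meets $\Delta$ exactly once \cite{tits}.
\item[(iii)] The group $\cG(\mu)$ is generated by the elements $\exp n$, where $n\in\cL(\mu)$ takes values in $\mathfrak n^+$ or in $\mathfrak n^-$ \cite[\S11]{st2}.
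\item[(iv)] Every torsor under a connected linear algebraic group over $F$ has an $F$-point. This is Steinberg's theorem \cite{st1}, which applies because of Tsen's theorem.
\end{enumerate}

\begin{lemma}\label{l1}
(a) Standard triples which are conjugate under $\cG(\mu)$ are equal.
(b) If $\xi\in\cL(\mu)$ and $\ad\xi$ preserves $\cL_{\theta,0}$, then $\xi\in\cL_{\theta,0}$.
\end{lemma}

\begin{proof}
(a) By (ii), some $w\in W_a$ maps the first triple, given by $\theta$, to the second, given by $\theta'$. Then $\cL_{w\theta,0}=\cL_{\theta',0}$, so $w\theta$ lies in the facet of $\theta'$ and hence in $\Delta$. Thus $w\theta=\theta$, and $w$ preserves the first triple.

(b) Since $\h^\mu\subset\cL_{\theta,0}$, the components of $\xi$ of nonzero weight lie in $\cL_{\theta,0}$. After subtracting them, $\xi$ takes values in $\h$. The eigenvalues of an operator which preserves a lattice have no pole. Hence $\xi$ has no pole.
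\end{proof}

\subsection{The Lax structure of a reduction}\label{s23}

The composition $\varepsilon:\Gamma\to\Out\g$ of $\rho$ with the projection is the \emph{outer monodromy}. Put $K=K_\varepsilon$. Let $H$ be the group over $F$ whose points are the meromorphic maps $h:X\to G$ with $h(\gamma\lambda)=\varepsilon(\gamma)h(\lambda)\varepsilon(\gamma)^{-1}$. Both depend only on the cover $X_0=X/\ker\varepsilon$ of $Y$ and on the embedding of its group in $\Out\g$. We choose a point of $X_0$ above each $y$. This identifies $K_y$ with $\cL(\mu_y)$ and $H(F_y)$ with $\cG(\mu_y)$, where $\mu_y$ is the local outer monodromy.

A \emph{Lax structure} on $K$ is a family $\cD$ of triples of lattices $(A_y,B_y,C_y)$ in $K_y$ with two properties. Each triple is $H(F_y)$-conjugate to a standard one, and for almost all $y$ the three lattices equal $\g\otimes O_y$. By Lemma~\ref{l1}(a) the standard triple is unique, and we call it the \emph{type} at $y$. A \emph{pole} is a point where $B_y\ne A_y$ or $C_y\ne A_y$. The system (\ref{zc}), its gauge transformations and the condition $H^1(A)=0$ make sense for any Lax structure.

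Now take a reduction, and let $S\subset Y$ be a nonempty finite set containing the branch points. The group $\pi_1(Y\setminus S)$ is free. Therefore the monodromy $\pi_1(Y\setminus S)\to\Gamma\to\Aut\g$ has a \emph{lift} $\hat\rho$ to $\hat G$, whose image is finite. By (i), the local monodromy of $\hat\rho$ at $y$ is $G$-conjugate to $e^{2\pi i\theta_y}\mu_y$ with $\theta_y\in\Delta$. For $y\notin S$ we put $\theta_y=0$. Let $n_y$ and $n'_y$ be the multiplicities of $D_L$ and $D_M$ above $y$, and let $m_y=|\Gamma_y|$.

\begin{proposition}\label{p1}
There is an isomorphism $K_\rho\to K$ which turns the reduction into a Lax structure. Its type at $y$ is (\ref{triple}) with $\theta=\theta_y$, $r=n_y/m_y$ and $r'=n'_y/m_y$.
\end{proposition}

\begin{proof}
Pass to a finite Galois cover of $Y$ which dominates $X$ and through whose group $\hat\rho$ factors. Consider the equation
\begin{equation}\label{phi}
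\Phi(\gamma\lambda)=\hat\rho(\gamma)\,\Phi(\lambda)\,\varepsilon(\gamma)^{-1}
\end{equation}
for a meromorphic $G$-valued function on this cover. It defines a torsor under $H$, so by (iv) it has a solution. The map $\Ad\Phi^{-1}$ sends $K_\rho$ onto $K$.

Above $y$ choose a coordinate $\zeta$ with $\zeta^q=z$, and let $\gamma$ multiply $\zeta$ by $e^{2\pi i/q}$. Write $\hat\rho(\gamma)=c\,e^{2\pi i\theta_y}\mu_yc^{-1}$ with $c\in G$. Since $\gamma^q=1$, the element $q\theta_y$ is a cocharacter of $G$. The function $f=c\,\zeta^{q\theta_y}$ satisfies (\ref{phi}) for this $\gamma$, so $\Phi^{-1}f\in H(F_y)$.

The map $\Ad f$ sends the root space of $\beta$ to functions of order $q\beta(\theta_y)$ in $\zeta$. Different roots of the same order have different weights, so leading terms do not cancel. It follows that the invariant germs with a pole of order at most $n$ on $X$ form the lattice $\Ad f\,(\cL_{\theta_y,n/m_y})$. Applying $\Ad\Phi^{-1}$ gives the stated type. At almost all points $\Phi$ is regular and the lattices are $\g\otimes O_y$.
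\end{proof}

The numbers $s_i=m_y\beta_i(\theta_y)$ are orders of vanishing on $X$, so they are non-negative integers. They are the \emph{Kac coordinates} of the local monodromy. Every root is an integer combination of the $\beta_i$ with coefficients of one sign. Hence, for given pole orders at most $n$, the type depends only on the \emph{truncated} coordinates $\min(s_i,n+1)$. Where there is no pole, it records only which $s_i$ vanish. At a simple pole it is given by a labelling of the affine Dynkin diagram by $0$, $1$ and $2$.

\section{Classification of the reduced systems}\label{s3}

Both theorems are proved by integrating vector fields on a finite dimensional variety of gauge matrices. We write $T^*$ for the adjoint of an $F$-linear map $T$ of $K$ with respect to the Killing form. An automorphism satisfies $T^*=T^{-1}$ and $\det T=\pm1$.

\begin{lemma}\label{l2}
Let $\cM$ be the set of solutions of polynomial equations $f_i=0$ in a finite dimensional space, and let $v_1,\dots,v_k$ be polynomial vector fields. Suppose that, for every solution $T$ over a commutative $\C$-algebra $R$, each $T+\epsilon v_j(T)$ is a solution over $R[\epsilon]/(\epsilon^2)$. Then an integral curve of $\sum u_j(x)v_j$ which starts on $\cM$ stays on $\cM$.
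\end{lemma}

\begin{proof}
Take for $R$ the quotient of the polynomial ring by the $f_i$. The hypothesis says that $v_j(f_i)$ lies in the ideal of the $f_i$. Along the curve, the $f_i$ therefore satisfy a homogeneous linear system of differential equations.
\end{proof}

The vector fields below are polynomial, but they take values in the chosen space $\cE$ only on solutions of the equations. We extend them by composing with a linear projection onto $\cE$. The tangency computations are algebraic and hold over any $R$.

\subsection{Equivalence of Lax pairs}

Two Lax structures, or two reductions over the same curve $Y$, are \emph{equivalent} if an $F$-linear isomorphism of their Lie algebras maps the lattices of one onto those of the other at every point. Their Lax pairs then differ by a gauge transformation independent of $x$ and $t$. Their systems (\ref{zc}) differ by a constant linear change of the dependent variables.

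\begin{theorem}\label{th1}
Unobstructed Lax structures on $K$ with the same type at every point are equivalent. Two unobstructed reductions over $Y$ are equivalent if and only if, after one of them is conjugated by a diagram automorphism, they have the same outer monodromy and admit lifts with the same type at every point.
\end{theorem}

\begin{proof}
Let $\cD_0$ and $\cD_1$ have the same types. They differ on a finite set $S$, where $\cD_{1,y}=h_y\cD_{0,y}$ with $h_y\in H(F_y)$. By (iii), $h_y=\prod_j\exp n_{y,j}$ with nilpotent $n_{y,j}$. Put
\[
h_y(\tau)=\prod_j\exp(\tau\ad n_{y,j}),\qquad\tau\in\C .
\]
This operator and its inverse are polynomial in $\tau$. Let $\cD_\tau$ equal $h_y(\tau)\cD_{0,y}$ on $S$ and $\cD_0$ elsewhere. We claim that $\cD_\tau$ is equivalent to $\cD_0$ for all but finitely many $\tau$.

Below, the lattices are those of $\cD_0$. Choose $N$ such that $h_y(\tau)A_y\subset z^{-N}A_y$ for all $\tau$ and all $y\in S$. Let $\cE$ be the space of $F$-linear maps $T$ of $K$ which preserve the three lattices outside $S$ and satisfy $TA_y\subset z^{-N}A_y$ on $S$. It is the space of sections of a vector bundle, so it is finite dimensional. Define $\cM\subset\C\times\cE$ by the equations
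\begin{equation}\label{aut}
T[a,b]=[Ta,Tb],\qquad T^*T=1,
\end{equation}
and by the condition that $k_y=h_y(\tau)^{-1}T$ maps each of the three lattices into itself for $y\in S$. All determinants are $\pm1$, so these inclusions are equalities. Thus a point of $\cM$ is an equivalence of $\cD_0$ with $\cD_\tau$.

Define $\nu_y\in K_y$ by $\ad\nu_y=(\partial_\tau h_y)h_y^{-1}$. Since $H^1(A)=0$, we can choose $\xi\in K$, polynomially in $(\tau,T)$, such that
\[
\xi-T^*\nu_y\in A_y\quad(y\in S),\qquad\xi\in A_y\quad(y\notin S).
\]
Consider the vector field $\dot\tau=1$, $\dot T=T\ad\xi$. It respects (\ref{aut}), because $\ad\xi$ is a skew derivation, and it respects the conditions outside $S$. For $y\in S$ we find on $\cM$
\[
\dot k_y=k_y\ad(\xi-T^{-1}\nu_y),
\]
and this operator preserves the three lattices. The pole bound holds too, since $\dot T=h_y\dot k_y+(\partial_\tau h_y)k_y$. By Lemma~\ref{l2}, the integral curve through $(0,\mathrm{id})$ lies in $\cM$. The projection of $\cM$ to the $\tau$-line is constructible and contains a disc, so its complement is finite. This proves the claim.

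The same argument, started at $\tau=1$, shows that $\cD_\tau$ is equivalent to $\cD_1$ for all but finitely many $\tau$. Hence $\cD_0$ and $\cD_1$ are equivalent. By Proposition~\ref{p1}, the condition on reductions is sufficient.

Conversely, an equivalence of reductions $\rho$ and $\rho'$ is a meromorphic $\Aut\g$-valued function on a common Galois cover, with $T(\gamma\lambda)=\rho'(\gamma)T(\lambda)\rho(\gamma)^{-1}$. Its values lie in one component of $\Aut\g$. After conjugating $\rho'$ by a diagram automorphism we may assume that they are inner, and then the outer monodromies agree.

Let $S$ contain the branch points and the images of the singularities of $T$, and choose a lift $\hat\rho$. Lift $T$ to a $G$-valued function $\hat T$ on the universal cover of $Y\setminus S$. The element
\[
\hat\rho'(\gamma)=\hat T(\gamma\lambda)\,\hat\rho(\gamma)\,\hat T(\lambda)^{-1}
\]
lies over $\rho'(\gamma)$, so it does not depend on $\lambda$. It defines a lift of $\rho'$. The function $\hat T$ is single valued on a finite cover, and it is meromorphic there because $G\to\Aut\g$ is a finite map. If $\Phi$ and $\Phi'$ solve (\ref{phi}) for the two lifts, then $\Phi'^{-1}\hat T\Phi\in H(F)$ maps one Lax structure to the other. Their types therefore agree.
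\end{proof}

The first part of the proof works with any finite number of lattices $\cL_{\theta,r}$ at each point. Consequently, if the full Kac coordinates at the poles agree, there is an isomorphism of automorphic Lie algebras which preserves \emph{all} pole orders.

\begin{corollary}\label{c1}
Fix $\g$, and bound the number of orbits of poles and their multiplicities. The unobstructed reductions by all finite groups on all curves give finitely many families of systems. Within a family, the system is determined by a curve $Y$ of genus $0$ or $1$ with a bounded number of marked points.
\end{corollary}

\begin{proof}
Passing to $X/\ker\rho$ does not increase pole orders, so we may assume that $\rho$ is faithful. By (\ref{rr}), $g_Y\le1$ and there are at most $2\dim\g$ branch points. Mark them and the images of the poles. There are finitely many outer monodromies and finitely many truncated Kac coordinates, so Theorem~\ref{th1} applies.
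\end{proof}

\subsection{B\"acklund transformations}

We now allow the types to differ away from the poles. In general no constant gauge transformation then relates the two Lax pairs. We look for one which depends on $x$ and $t$, that is, for a family of automorphisms $T$ of $K$ with
\begin{equation}\label{bt}
T_x=\ad(U')\,T-T\ad(U),\qquad T_t=\ad(V')\,T-T\ad(V).
\end{equation}

\begin{theorem}\label{th2}
Let $\cD$ and $\cD'$ be unobstructed Lax structures on $K$ which have the same type at every pole of either. There is a nonempty finite dimensional affine variety $\cM$ of automorphisms of $K$ with the following property.

For every solution $(U,V)$ of the first system, every point $(x_0,t_0)$ and every $T_0\in\cM$, there exist near this point a solution $(U',V')$ of the second system and a solution $T(x,t)\in\cM$ of (\ref{bt}) with $T(x_0,t_0)=T_0$. They are unique up to a gauge transformation equal to the identity at $(x_0,t_0)$. The same holds with the two systems exchanged and $T$ replaced by $T^{-1}$.
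\end{theorem}

Each $T_0$ thus gives a bijection between germs of solutions, modulo such gauge transformations. We say that the systems are \emph{B\"acklund equivalent}.

\begin{proof}
\emph{The variety $\cM$.} At each pole choose $h_y\in H(F_y)$ with $h_y\cD_y=\cD'_y$. By (iii), $h_y=\prod_j\exp n_{y,j}$. Inserting trivial factors, we may assume that the number of factors is the same at all poles and that their values lie alternately in $\mathfrak n^+$ and $\mathfrak n^-$. The elements of $K$ with values in $\mathfrak n^\pm$ form a vector space over $F$. So we can approximate $n_{y,j}$ by a single element $n_j$ of this space at all poles at once. The stabiliser of a lattice is open. For a close enough approximation, $T_*=\prod_j\exp\ad n_j$ therefore maps $\cD_y$ to $\cD'_y$ at every pole. The set $S$ of points where $T_*\cD_y\ne\cD'_y$ is finite and contains no pole.

Let $\cE$ be the finite dimensional space of $F$-linear maps $T$ of $K$ such that
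\begin{itemize}
\item for $y\notin S$, $T$ maps the lattices of $\cD$ into those of $\cD'$, and $T^*$ maps the lattices of $\cD'$ into those of $\cD$;
\item for $y\in S$, $TA_y\subset z^{-N}A'_y$ and $T^*A'_y\subset z^{-N}A_y$.
\end{itemize}
Choose $N$ so large that $T_*\in\cE$, and define $\cM\subset\cE$ by (\ref{aut}). The definition is symmetric in $\cD$ and $\cD'$, so it suffices to treat one direction.

\emph{The vector fields.} Since $H^1(A')=0$, there is a linear map $\Pi:K\to K$ such that
\[
\Pi a-a\in A'_y\quad(y\notin S),\qquad\Pi a\in A'_y\quad(y\in S).
\]
If $T\in\cE$, then $\Pi TU\in H^0(B')$ and $\Pi TV\in H^0(C')$. Put
\[
v_U(T)=\ad(\Pi TU)\,T-T\ad(U),
\]
and define $v_V$ in the same way. On $\cM$ we have $v_U=\ad(\xi)T$ with $\xi=\Pi TU-TU$, so $v_U$ respects (\ref{aut}). For $y\notin S$ we have $\xi\in A'_y$. Hence $v_U$ and $v_U^*=-T^*\ad\xi$ satisfy the first condition defining $\cE$. For $y\in S$ we have $U\in A_y$ and $\Pi TU\in A'_y$, which gives the second condition. Thus Lemma~\ref{l2} applies to $v_U$ and $v_V$.

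\emph{Existence.} Solve $T_x=v_U(T)$ on the line $t=t_0$, starting from $T_0$. Then solve $T_t=v_V(T)$ for each $x$. This gives $T(x,t)\in\cM$. Put $V'=\Pi TV$. The derivation $T_xT^{-1}$ of $K$ equals $\ad\eta$ for a unique $\eta\in K$, and we put $U'=TU+\eta$. Then (\ref{bt}) holds, and so $(U',V')$ satisfies (\ref{zc}). It remains to show that $U'\in H^0(B')$.

For $y\notin S$, the operator $T_xT^{-1}$ preserves $A'_y$. By Lemma~\ref{l1}(b) we have $\eta\in A'_y$, and therefore $U'\in B'_y$. For $y\in S$ we have $V'\in A'_y$, so (\ref{zc}) gives
\[
U'_t\equiv[V',U']\pmod{A'_y}.
\]
The poles of $U'$ are bounded, so this is a finite homogeneous linear system for its principal part at $y$. That principal part vanishes at $t=t_0$, where $U'=\Pi TU$. Hence it vanishes identically.

\emph{Uniqueness.} Given two solutions, the automorphism $R=T_2T_1^{-1}$ satisfies (\ref{bt}) with $(U'_1,V'_1)$ and $(U'_2,V'_2)$ in place of $(U,V)$ and $(U',V')$. It equals the identity at $(x_0,t_0)$, and it preserves $A'_y$ for $y\notin S$. For $y\in S$ the coefficients of (\ref{bt}) lie in $A'_y$. The class of $R$ modulo $\mathrm{End}\,A'_y$ then satisfies a homogeneous linear system with zero initial value, so $R$ preserves $A'_y$ there too. By Lemma~\ref{l1}(b), $R_xR^{-1}$ and $R_tR^{-1}$ lie in $\ad H^0(A')$. Thus $R$ is a gauge transformation.
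\end{proof}

When $H^0(A')=0$, the transformation has the classical form. The new fields are the polynomial expressions $U'=\Pi TU$ and $V'=\Pi TV$, and (\ref{bt}) is a compatible pair of ordinary differential equations for $T$.

\subsection{Removal of the reduction group}

Add to the set $S$ of Section~\ref{s23} the images of the poles and one auxiliary point. The loops around all points of $S$ except the auxiliary one are then part of a free basis of $\pi_1(Y\setminus S)$. So the lifts of the local monodromies at the poles can be prescribed at will. By Theorem~\ref{th2}, \emph{the B\"acklund class of an unobstructed reduction depends only on its outer monodromy and on the truncated Kac coordinates and multiplicities at its poles}. It remains to choose simple representatives. An orbit is called \emph{generic} if its stabiliser is trivial.

\begin{corollary}\label{c2}
Consider an unobstructed reduction with rational $Y$, for instance any reduction on the sphere.
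\begin{enumerate}
\item[(a)] If $\rho$ is inner and all poles lie on generic orbits, the system is B\"acklund equivalent to the unreduced system on $Y$ with the same multiplicities at the image points.
\item[(b)] Let $\rho$ be inner. Let $L$ have poles of order $n$ on one orbit, above $z=0$, and let $M$ have poles of order $n'$ on another, above $z=\infty$. Let $s_i$ be Kac coordinates of the local monodromy at $0$, and $\bar s_i$ those of the inverse of the local monodromy at $\infty$. Let $d$ and $\bar d$ be the gradings of $\g[z,z^{-1}]$ in which the simple roots have degrees $s_i$ and $\bar s_i$. The system is B\"acklund equivalent to (\ref{zc}) with
\[
U\in\{d\ge-n,\ \bar d\le0\},\qquad V\in\{d\ge0,\ \bar d\le n'\}.
\]
\item[(c)] If $X$ is the sphere and all poles lie on generic orbits, the system is B\"acklund equivalent to the reduction by $\varepsilon(\Gamma)$, acting on $X_0$ and by diagram automorphisms on $\g$. For $\g\ne so(8)$ this group has order at most two.
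\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (c) the second system is a reduction on a sphere, so it is unobstructed. Its outer monodromy and its types at the poles are those of the first.

In (b) take $K=\g\otimes\C(z)$, with the lattices given by $d$ at $0$, by $-\bar d$ at $\infty$, and equal to $\g\otimes O_y$ elsewhere. Let $\bar\theta\in\Delta$ have coordinates $\bar s_i$. In the coordinate $1/z$, the lattices at $\infty$ have the form $\cL_{-\bar\theta,r}$. The longest element of the Weyl group moves $-\bar\theta$ into $\Delta$, so the type is the required one. Finally, $H^1(A)$ is the quotient of $\g[z,z^{-1}]$ by $\{d\ge0\}+\{\bar d\le0\}$. It vanishes, because the first space contains $\h$ and all positive root spaces, and the second contains all negative ones.
\end{proof}

With one orbit of simple poles for each operator, and the two orbits distinct, (a) gives the principal chiral field. If all $s_i$ and $\bar s_i$ equal $1$ and $n=n'=1$, then (b) gives the Lax pair of the affine Toda system of $\g$, whatever the group $\Gamma$.

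\section{Three examples}\label{s4}

The following model will be useful. Let $\mathfrak p_1,\dots,\mathfrak p_k$ be parabolic subalgebras for which $\g\to\bigoplus_i\g/\mathfrak p_i$ is bijective, and let $z_1,\dots,z_k\in\C^*$ be distinct. In $K=\g\otimes\C(z)$, define $A$ by regularity and the conditions $a(z_i)\in\mathfrak p_i$. The exact sequence $0\to A\to\g\otimes\mathcal O\to\bigoplus_i\g/\mathfrak p_i\to0$ gives $H^0(A)=H^1(A)=0$.

Let $R$ be the operator on $\g$ which acts as multiplication by $z_i$ on $\g/\mathfrak p_i$. For simple poles at $0$ and $\infty$ we have $U=(z^{-1}-R^{-1})u$ and $V=(z-R)v$, and (\ref{zc}) becomes
\begin{equation}\label{R}
u_t=[u,Rv],\qquad v_x=[v,R^{-1}u].
\end{equation}
Here the B\"acklund transformation is easy to see. Solve $\psi_x=U(1)\psi$ and $\psi_t=V(1)\psi$. Then $\tilde u=\psi^{-1}u\psi$ and $\tilde v=\psi^{-1}v\psi$ satisfy the chiral field equations $\tilde u_t=[\tilde u,\tilde v]$ and $\tilde v_x=[\tilde v,\tilde u]$.

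\subsubsection*{Case 1: $\g=sl(2,\C)$, all groups and all curves}

Let $\rho$ be faithful, with $k$ branch points. By (\ref{rr}), the reduction is unobstructed exactly when $\dim\g^\Gamma+3g_Y+k=3$. There are four possibilities:
\begin{itemize}
\item the trivial group on the sphere;
\item a cyclic group on the sphere;
\item $\mathbb D_2$ acting by translations on an elliptic curve, which gives Cherednik's anisotropic chiral field \cite{ch1};
\item an irreducible group with rational $Y$ and $k=3$.
\end{itemize}
The last case is Schwarz's list. Besides the polyhedral groups on the sphere it contains, for example, the icosahedral group on a curve of genus $13$.

In this last case, let $L$ and $M$ have simple poles on two different orbits. At a branch point both Kac coordinates are positive. A pole is therefore \emph{generic} ($\mathsf g$), or \emph{principal} ($\mathsf p$, when $s_0=s_1=1$), or \emph{nilpotent} ($\mathsf n$, when just one $s_i$ equals $1$). If both coordinates exceed $1$, no invariant function has a simple pole there.

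Changing the sign of the lift at a branch point exchanges $s_0$ and $s_1$. One branch point carries no pole, and its type is not affected by this exchange. Sign changes at the other points can be compensated there. By Theorem~\ref{th1} there are just six families, up to exchanging $x$ and $t$:
\[
\mathsf{gg},\quad\mathsf{gp},\quad\mathsf{pp},\quad\mathsf{gn},\quad\mathsf{pn},\quad\mathsf{nn}.
\]
The first five are realised by the dihedral groups of \cite{lm1}. Thus \emph{the list of \cite{lm1} lacks only one system to cover the whole of Schwarz's list}.

To find $\mathsf{nn}$, take the model above with three Borel subalgebras $\mathfrak b_i$, and let the poles consist in dropping the condition at $z_1$ for $U$ and at $z_2$ for $V$. Then $U=p\,h_1$ and $V=q\,h_2$, where $h_1\in\mathfrak b_2\cap\mathfrak b_3$ and $h_2\in\mathfrak b_1\cap\mathfrak b_3$ have eigenvalue $1$ on the line fixed by $\mathfrak b_3$. Since $[h_1,h_2]=2(h_2-h_1)$, the system is $p_t=q_x=2pq$. The function $\log pq$ satisfies the Liouville equation.

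Two of the $sl(2,\C)$ systems were presented as new in \cite{lm1}. The first is $\mathsf{gg}$. By Theorem~\ref{th1} it is linearly equivalent to (\ref{R}) with three Borel subalgebras, so it is a modification of the principal chiral field. The second is $\mathsf{gp}$, which after a change of $t$ reads
\begin{equation}\label{gp}
\phi_{xt}=\alpha u\sin\phi+\beta v\cos\phi,\qquad u_t=(\cos\phi)_x,\qquad v_t=(\sin\phi)_x .
\end{equation}
Corollary~\ref{c2}(b) points to the negative flow of the KdV hierarchy, and the link can be written as a differential substitution. Put $E=e^{i\phi}$, $16\kappa^2=\alpha+\beta$, $\delta=(\beta-\alpha)/2$ and
\[
w=\kappa E^{-1}+\tfrac i2\phi_t,\qquad q=\tfrac\delta4+\kappa^2E^2,
\]
\[
Q=q+w^2-w_t,\qquad p=E^{-1}(\beta v+i\alpha u-4\kappa\phi_x).
\]
Then (\ref{gp}) implies
\begin{equation}\label{nkdv}
Q_x=-\tfrac i2\,p_t,\qquad p_{ttt}=4Qp_t+2Q_tp .
\end{equation}
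The map $\phi\mapsto Q$ is the Miura map of the Calogero--Degasperis equation \cite{cd}. To check (\ref{nkdv}), introduce
\[
P=\beta v-i\alpha u,\qquad m=\delta\phi_x-2\kappa P,\qquad n=E\bigl(\tfrac\delta2P-16\kappa^3\phi_x\bigr)-2\kappa^2E^2p .
\]
Differentiation using (\ref{gp}) gives
\[
p_t=m-2wp,\qquad m_t=2qp+n,\qquad n_t=2wn+2qm,
\]
\[
w_x=\tfrac i4(p+EP),\qquad P_t=(8\kappa^2E+\delta E^{-1})\phi_x .
\]
Eliminating $m$ and $n$ from the first line gives the second equation of (\ref{nkdv}). The second line gives $Q_x=\frac i4(2wp-p_t-m)=-\frac i2p_t$.

\subsubsection*{Case 2: dihedral groups and $\g=sl(n,\C)$}

Let $\mathbb D_N$ act on the sphere, and by inner automorphisms on $sl(n,\C)$. Its two generating reflections lift to involutions $\sigma,\tau\in U(n)$. Under them $\C^n$ splits into the four one dimensional representations, with multiplicities $n_{\pm\pm}$, and two dimensional representations. On the latter $\sigma\tau$ has eigenvalues $e^{\pm i\varphi_j}$, where $0<\varphi_1<\dots<\varphi_k<\pi$, with multiplicities $d_1,\dots,d_k$.

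Rescale $\sigma$ and $\tau$ to have determinant one. This gives a lift whose local monodromies at the two reflection orbits depend only on the multiplicities. As the $\varphi_j$ vary, the third local monodromy keeps the multiplicities of its eigenvalues, so it stays in one facet of the alcove. Suppose that the orbit $\{0,\infty\}$ carries no pole. By Theorem~\ref{th1}, \emph{for a given position and order of the poles on $Y$, the system depends only on the integers $n_{\pm\pm},d_1,\dots,d_k$, and not on $N$ or the angles}. For $n=2$ and $k=1$ this is the independence observed in \cite{lm1}.

In \cite[\S4]{lm1} there are also three lattices with $\g=sl(N,\C)$, $N\ge3$, and group $\mathbb D_N$. In all three, $L$ has simple poles and $M$ double poles on $\{0,\infty\}$, and the rotation acts by the same Coxeter automorphism. The first lattice is the two dimensional Volterra chain, the second is inner, and the third is symplectic and requires even $N$. The first and third have the same outer monodromy, since in both $X_0$ is the sphere with coordinate $\lambda^N$. Theorem~\ref{th2} gives two conclusions.
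\begin{itemize}
\item The symplectic lattice is B\"acklund equivalent to the two dimensional Volterra chain.
\item The inner lattice is B\"acklund equivalent to the $\mathbb Z_N$ reduction with poles only at $\lambda=\infty$. With normalised leading terms, this is the Lax pair of \cite{ds1} for the second modified Gelfand--Dickey flow.
\end{itemize}

The normalisations of \cite{lm1} say that the leading coefficient of $V$ is the square of that of $U$, whose determinant may be fixed. They are preserved. Indeed, the two reductions agree near the pole, so $T_0$ can be chosen arbitrarily close to the identity there, as a function on the spectral curve. Since $U'-TU$ and $V'-TV$ are regular at the pole, $T$ remains holomorphic and inner there. Hence it only conjugates the two leading coefficients by one matrix.

\subsubsection*{Case 3: curves of high genus}

Let $\Gamma$ be the projective image of a finite irreducible hypergeometric group in $GL(n,\C)$ \cite{bh}, and let $X$ be the corresponding cover of the sphere. Two local monodromies have distinct eigenvalues, and the third is a complex reflection. The codimensions in (\ref{rr}) add up to $2(n^2-n)+2(n-1)=2\dim\g$, so the reduction is unobstructed.

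The types are the open alcove at two points and, at the third, the facet with nonzero coordinates at two adjacent nodes. The centre permutes these facets transitively and preserves the open alcove. By Theorem~\ref{th1}, all these groups give the same systems when the poles are generic. For one orbit of simple poles of each operator we get (\ref{R}). Here $\mathfrak p_1$ and $\mathfrak p_2$ are the upper and lower triangular matrices, and $\mathfrak p_3$ is the stabiliser of the line through $(1,\dots,1)$.

Next take $\g=so(n,\C)$ with $n=3$ or $n\ge5$, and a diagonal matrix $J$ with distinct entries $c_i$. Put $w_i^2=z-c_i$, and let $X$ be the curve with function field $\C(z,w_iw_j)$. Its genus is $1+2^{n-3}(n-4)$. The group $\mathbb Z_2^{n-1}$ changes the signs of the $w_i$ and acts on $\g$ by conjugation with the corresponding diagonal matrices. There are $n$ branch points, each of codimension $n-1$, so (\ref{rr}) vanishes.

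Let $W=\mathrm{diag}(w_i)$, and let $a\ne b$ be different from the $c_i$. The pair $U=WpW/(z-a)$, $V=WqW/(z-b)$ with $p,q\in so(n,\C)$ gives
\[
(b-a)p_t=p(a-J)q-q(a-J)p,\qquad(b-a)q_x=p(b-J)q-q(b-J)p .
\]
This is an anisotropic chiral system of the kind associated with compatible Lie brackets in \cite{gs}. For $n=3$, Theorem~\ref{th1} identifies it with $\mathsf{gg}$. For odd $n$ all automorphisms of $\g$ are inner. By Corollary~\ref{c2}(a), \emph{the system is then B\"acklund equivalent to the isotropic principal chiral field}, although the genus of its spectral curve grows exponentially with $n$.

\section{Conclusions and remarks}\label{s5}

An unobstructed reduction group enters the equations only through its outer monodromy and its local types. Up to B\"acklund transformations, the types away from the poles can be forgotten as well. A search for essentially new equations by this method can therefore be confined to outer automorphisms, poles on degenerate orbits and elliptic quotients. Other reductions give modifications of the Zakharov--Mikhailov systems.

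The necessity in Theorem~\ref{th1} concerns equivalence of Lax pairs. We have not excluded that inequivalent pairs give equations related by some other change of variables. Likewise, Theorem~\ref{th2} is a sufficient condition, and we have not proved that different outer monodromies give systems with no B\"acklund link.

We have not classified obstructed reductions, which occur only when $X$ has positive genus. The existence part of Theorem~\ref{th2} uses only $H^1(A')=0$. The solutions of an obstructed inner reduction with generic poles and rational quotient are therefore still mapped to solutions of the unreduced system.

Finally, all our transformations are complex and local. Their compatibility with real forms and boundary conditions requires a separate study.

\end{document}
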